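\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ADT}{Amoroso-Dvornicich Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\Qab{\Q^{\mathrm{ab}}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Numbers of least height]{The numbers of least height in cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to inversion and multiplication by roots of unity, exactly one cyclotomic number has the least positive Weil height $(\log 7)/12$, and we give an explicit gap above this value. Both statements remain true, with the same extremal number, after adjoining all CM fields in which seven splits completely. The proof uses the product formula, Kronecker's theorem, and a count of collinear triples among seven points in the plane.
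\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height and let $\mu$ be the group of roots of unity. By Kronecker's theorem, a nonzero algebraic number has height zero exactly when it lies in $\mu$. The other algebraic numbers can have arbitrarily small height, but not if they lie in the maximal abelian extension $\Qab = \Q(\mu)$. See \cite[Chapters~1 and 4]{BG} for background.

\begin{ADT} \cite{AD}
If $\alpha \in \Qab$ is neither zero nor a root of unity, then $h(\alpha) \geq (\log 5)/12$.
\end{ADT}

\noindent Amoroso and Dvornicich also gave an example of height $(\log 7)/12 = 0.162159\ldots$. Ishak, Mossinghoff, Pinner, and Wiles raised the lower bound to $0.155097$ \cite{IMPW}. Very recently, Okazaki proved that the Northcott number of $\Qab \smallsetminus \mu$ is $(\log 7)/12$ \cite{Okazaki}. Since the height is invariant under $\mu$, this says that the example has the least possible height.

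Here we find all of the numbers that attain the minimum, and we separate them explicitly from the rest. We also show that the minimum persists in a much larger, nonabelian field. Let $L$ be the field of algebraic numbers whose minimal polynomials split both over $\R$ and over $\Q_7$. Fix a primitive seventh root of unity $\zeta$ and a primitive cube root of unity $\omega$, and set
\[
\alpha_0 = \frac{1 - \zeta^3}{\zeta + \zeta^{-1} - \omega}.
\]

\begin{theorem} \label{main}
Let $\alpha \in L(\mu)$ be neither zero nor a root of unity. Then either
\begin{enumerate}
\item $\alpha$ is a root of unity times $\alpha_0^{\pm 1}$, and $h(\alpha) = (\log 7)/12$, or
\item $h(\alpha) > 0.1622$.
\end{enumerate}
\end{theorem}

\noindent The field $L(\mu)$ contains $\Qab$, so we recover Okazaki's theorem, which is not used in the proof. It also contains every CM field $E(\sqrt{-d})$, with $E$ totally real and $d$ totally positive, in which seven splits completely, because $E(\sqrt{3d})$ then lies in $L$. The existence of some positive lower bound on $L(\mu)$ follows from work of Amoroso, David, and Zannier \cite{ADZ}. To our knowledge, the sharp bound on $L(\mu)$ is new, and the uniqueness and the explicit gap are new even for $\Qab$. We do not determine the second smallest height, and we do not expect $0.1622$ to be optimal. It cannot be replaced by $(\log 2)/4 = 0.1732\ldots$, which is the height of $(1 + \sqrt{-7})/\sqrt 8$.

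Most of the work goes into the following relative statement, which needs no hypothesis on Galois groups or residue degrees. We write $\mu_{7^\infty}$ for the roots of unity whose order is a power of seven.

\begin{theorem} \label{relative}
Let $F$ be a CM field that contains $\omega$ and is unramified at seven, and let $\alpha \in F(\mu_{7^\infty})$ be nonzero. Then either
\begin{enumerate}
\item $\alpha$ is a root of unity times an element of $F$,
\item $\alpha$ is a root of unity times $c\, \alpha_0^{\pm 1}$, for some $c \in F$ with $c \bar c = 1$, and
\[
h(\alpha) \geq \tfrac{1}{12} \log 7 + \tfrac 23 h(c), \quad \mbox{or}
\]
\item $h(\alpha) \geq \frac{1}{12} \log \frac{57}{8} = 0.1636\ldots$.
\end{enumerate}
\end{theorem}

We treat separately the cases where seven is unramified, wildly ramified, and tamely ramified, in Propositions~\ref{unramified}, \ref{wild}, and \ref{tame}. The first case follows the Frobenius method of \cite{AD} and \cite{IMPW}. In the other two, we reduce to numbers of absolute value one and regard multiplication by $\alpha$ as a unitary matrix. The sum of the squared absolute values of suitable minors is then known exactly, while the product formula prevents any nonzero minor from being small. So a number of small height has many vanishing minors, and we show that this forces it to have one of the shapes in Theorem~\ref{relative}(1) and (2).

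\vspace{5 pt}

The first of the following two examples records the properties of $\alpha_0$ that are used later.

\begin{example} \label{extremal}
Let $x = \zeta + \zeta^{-1}$ and $\pi = x - \omega$. Since $x^3 + x^2 - 2x - 1 = 0$, we have
\[
\pi \bar \pi = x^2 + x + 1 = |1 - \zeta^3|^2 \quad \mbox{and} \quad \pi^3 = -(1 + 3 \omega)\, x (x+1).
\]
Hence $\alpha_0 \bar \alpha_0 = 1$, so $\alpha_0^2 = \alpha_0 / \bar \alpha_0 = -\zeta^3 \bar \pi / \pi$, and
\[
\alpha_0^6 = -\zeta^2 \delta_0, \quad \mbox{where } \delta_0 = \frac{1 + 3 \omega^2}{1 + 3 \omega}.
\]
The minimal polynomial of $\delta_0$ is $7t^2 + 13 t + 7$, so $h(\alpha_0) = (\log 7)/12$. The field $\Q(\zeta, \omega)$ has two primes $\fP$ and $\overline \fP$ above seven. Both have norm seven, and their product is $(1 - \zeta)$. The formula for $\alpha_0^6$ shows that $\alpha_0$ generates $(\fP / \overline \fP)^{\pm 1}$. By Kronecker's theorem, any $\beta \in \Q(\zeta, \omega)$ with $\beta \bar \beta = 1$ that generates $(\fP / \overline \fP)^{\pm 1}$ has the form $\pm \omega^i \zeta^j \alpha_0^{\pm 1}$. This applies to every conjugate of $\alpha_0$.
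\end{example}

\noindent The second shows that $L(\mu)$ cannot be replaced by the union of all CM fields. See \cite{AN} for more on small heights in CM fields.

\begin{example}
All conjugates of an $n$th root of $\alpha_0$ lie on the unit circle, so it generates a CM field. Its height is $(\log 7)/(12n)$.
\end{example}

\section{Preliminaries}

All number fields are subfields of $\C$. For convenience, we count totally real fields among the CM fields. A CM field is then a number field that is stable under complex conjugation and on which conjugation commutes with every embedding in $\C$. A compositum of CM fields is CM.

For a place $v$ of a number field $K$, let $|\ |_v$ extend the usual real or $p$-adic absolute value, and let $d_v = [K_v : \Q_v]/[K:\Q]$. For $\alpha \in K^*$ we have
\[
\sum_v d_v \log |\alpha|_v = 0 \quad \mbox{and} \quad h(\alpha) = \sum_v d_v \log \max(1, |\alpha|_v).
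\]
An element $\alpha$ of a CM field $K$ is \emph{unitary} if $\alpha \bar \alpha = 1$. All of its conjugates then lie on the unit circle. So if $\fb$ is its denominator ideal, and $N$ denotes the absolute norm, then
\begin{equation} \label{unitary height}
[K:\Q]\, h(\alpha) = \log N \fb = \frac 12 \sum_\fp |\ord_\fp \alpha| \log N \fp.
\end{equation}

The next lemma is a weak form of a theorem of Schinzel \cite{Schinzel}, proved in the manner of H\"ohn and Skoruppa \cite{HS}.

\begin{lemma} \label{nonunitary}
If a nonzero element $\alpha$ of a CM field is not unitary, then $h(\alpha) \geq \frac 18 \log \frac{27}{4} > 0.23$.
\end{lemma}

\begin{proof}
The number $\beta = \alpha \bar \alpha$ is totally positive and is not equal to one. We have $|\beta (\beta - 1)^2|_v \leq C_v \max(1, |\beta|_v)^4$, with $C_v = 4/27$ at infinite places and $C_v = 1$ at finite places. The product formula gives $\log(27/4) \leq 4 h(\beta) \leq 8 h(\alpha)$.
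\end{proof}

We will use the square of the Euclidean height of a vector. For a vector of minors, this is the square of the height of a subspace in the sense of Schmidt \cite{Schmidt}.

\begin{definition}
Let $F$ be a number field of degree $n$, let $x$ be a nonzero vector with entries $x_i \in F$, and let $\fa(x)$ be the fractional ideal that they generate. Then
\[
H(x) = N \fa(x)^{-2/n} \prod_{\tau : F \rightarrow \C} \Big( \sum_i |\tau x_i|^2 \Big)^{1/n}.
\]
\end{definition}

\noindent By the product formula, $H(x)$ is unchanged when $x$ is multiplied by an element of $F^*$. It is also unchanged by permuting the entries, changing their signs, or deleting zeros.

\begin{lemma} \label{additive}
If $x$ is the concatenation of nonzero vectors $x'$ and $x''$, then $H(x) \geq H(x') + H(x'')$. In particular, $H(x)$ is at least the number of nonzero entries of $x$.
\end{lemma}

\begin{proof}
The ideal $\fa(x)$ contains $\fa(x')$ and $\fa(x'')$, so its norm is no larger than theirs. By H\"older's inequality, the geometric mean of a sum of two positive sequences is at least the sum of their geometric means. This proves the inequality. The last statement follows because a vector with one entry has $H = 1$.
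\end{proof}

\noindent A linear relation among three entries gives a little more. The proof uses an auxiliary factor of the kind used by Zagier \cite{Zagier}.

\begin{lemma} \label{triple}
Let $x, y, z \in F^*$ satisfy $x + y + z = 0$ and $x^2 + xy + y^2 \neq 0$. Then $H(x,y,z) > 13/4$.
\end{lemma}

\begin{proof}
Let $P = (xyz)^{10} (x^2 + xy + y^2)^3$, a form of degree $36$. Any complex triple with sum zero can be written as $(p + q,\ \omega p + \omega^2 q,\ \omega^2 p + \omega q)$. Then $xyz = p^3 + q^3$ and $x^2 + xy + y^2 = 3pq$, and the sum $S = |x|^2 + |y|^2 + |z|^2$ is $3(|p|^2 + |q|^2)$. If $S = 3$ and $r = |pq|$, then $0 \leq r \leq 1/2$ and
\[
|xyz|^2 \leq (|p|^3 + |q|^3)^2 = (1-r)^2(1+2r).
\]
So $|P| \leq (1-r)^{10} (1+2r)^5 (3r)^3$. The logarithm of the right side is concave, with a critical point at $r = 1/3$. By homogeneity, $|P| \leq (20/27)^5 (S/3)^{18}$ for every complex triple with sum zero.

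For the given triple, $P$ is a nonzero element of $\fa(x,y,z)^{36}$, so the absolute value of its norm is at least $N\fa(x,y,z)^{36}$. Multiplying the bound above over all embeddings gives $H(x,y,z) \geq 3 (27/20)^{5/18} = 3.26\ldots$.
\end{proof}

The following lemma turns lower bounds for $H$ into lower bounds for $h$.

\begin{lemma} \label{minors}
Let $F \subset K$ be CM fields. Let $x \mapsto (x_0, \ldots, x_6)$ be an $F$-linear map from $K$ to $F^7$ that sends a fractional ideal $\Lambda$ of $K$ into $\OO_F^7$ and satisfies
\begin{equation} \label{form}
\langle x, y \rangle := \sum_a x_a \bar y_a = \tfrac 17 \Tr_{K/F}(x \bar y).
\end{equation}
Let $e_1, \ldots, e_k \in \Lambda$ have Gram determinant $\Delta \in \Q_{>0}$, and let $\alpha \in K$ be unitary. Then the vector $D$ of maximal minors of the $k \times 7$ matrix with rows $\alpha e_1, \ldots, \alpha e_k$ satisfies
\[
H(D) \leq \Delta \exp \big( 2 [K:F]\, h(\alpha) \big).
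\]
\end{lemma}

\begin{proof}
Multiplication by $\alpha$ preserves the form (\ref{form}). So $\sum_A D_A \bar D_A = \Delta$, by the Cauchy-Binet formula, and hence $\sum_A |\tau D_A|^2 = \Delta$ for every embedding $\tau$ of $F$.

Let $\fb$ be the denominator ideal of $\alpha$, so that $\alpha e_j \in \fb^{-1} \Lambda$. After localizing at a prime of $F$, there is a basis $u_i$ of $\fb^{-1} \Lambda$ such that suitable multiples $m_i u_i$ form a basis of $\Lambda$. The product $m$ of the $m_i$ generates the localization of $N_{K/F} \fb$, and $m \bigwedge^k (\fb^{-1} \Lambda) \subset \bigwedge^k \Lambda$. So $m D_A$ is integral at this prime, for every $A$. It follows that $\fa(D) \subset (N_{K/F} \fb)^{-1}$, and hence $N \fa(D) \geq N \fb^{-1}$. Now apply (\ref{unitary height}).
\end{proof}

\section{Heights in fields unramified at seven}

The argument in this section is that of \cite{AD}, with auxiliary factors as in \cite{IMPW}. It needs only that all primes above seven have the same Frobenius element.

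\begin{proposition} \label{unramified}
Let $E \subset L$ be a finite Galois extension of $\Q$, and let $F$ be generated over $E$ by a root of unity of order prime to seven. If $\alpha \in F^*$ is not a root of unity, then $h(\alpha) > 0.1622$.
\end{proposition}

\begin{proof}
The field $F$ is CM, Galois over $\Q$, and unramified at seven. By Lemma~\ref{nonunitary}, we may assume that $\alpha$ is unitary. The Frobenius element of any prime above seven is trivial on $E$ and raises the adjoined root of unity to the seventh power. So it does not depend on the prime, and we call it $\sigma$. We have $\alpha^7 \neq \sigma \alpha$, since the two sides have different heights. Set
\[
Y = -\frac{(\alpha^7 - \sigma \alpha)^2}{49} \quad \mbox{and} \quad s = \frac{\alpha^7 \, \sigma \alpha}{Y} = \frac{49}{|\alpha^7 - \sigma \alpha|^2}.
\]
For each embedding $\tau$, the number $\tau s$ is real and at least $49/4$, and $|\tau Y| = 1/\tau s$.

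Let $v$ be a finite place, and let $M_v = \max(1, |\alpha|_v)^7 \max(1, |\sigma \alpha|_v)$. We claim that $|\alpha^7 - \sigma \alpha|_v \leq |7|_v M_v$. Away from seven this is the ultrametric inequality. Above seven we have $|\sigma \alpha|_v = |\alpha|_v$, and the claim is the Frobenius congruence for whichever of $\alpha$ and $\alpha^{-1}$ is integral at $v$. Consequently $Y$, $(s - 12) Y$, and $(s - 13) Y$ all have absolute value at most $M_v^2$ at $v$.

Suppose that $s \neq 13$, so these three numbers are nonzero. By the product formula, the average of $-\log |\tau Z|$ over all $\tau$ is at most $16 h(\alpha)$ when $Z$ is any one of them. Combining the three inequalities with weights $201/224$, $14/224$, and $9/224$ shows that $16 h(\alpha)$ is at least the average of $G(\tau s)$, where
\[
G(t) = \log t - \tfrac{1}{16} \log (t - 12) - \tfrac{9}{224} \log |t - 13|.
\]
This function tends to $+\infty$ at both ends of each of the intervals $(12, 13)$ and $(13, \infty)$. The numerator of its derivative is quadratic, with zeros $832/67$ and $14$. Since
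\[
G(832/67) = 2.5954\ldots \quad \mbox{and} \quad G(14) = 2.5957\ldots,
\]
we get $16 h(\alpha) > 2.5952$, which is the required bound.

If $s = 13$, then $\delta = \alpha^7 / \sigma \alpha$ is a root of $13 t^2 + 23 t + 13$. So $\delta$ lies in $\Q(\omega)$, where seven splits, and $\sigma \delta = \delta$. Then $\beta = \alpha^6 / \delta$ satisfies $\sigma \beta = \beta^7$, and hence has height zero. Therefore $h(\alpha) = h(\delta)/6 = (\log 13)/12 > 0.21$.
\end{proof}

\section{Heights in wildly ramified extensions}

Let $F$ be a CM field unramified at seven, and let $\theta$ be a root of unity of order $7^r$, with $r \geq 2$. Set $K = F(\theta)$ and $F' = F(\theta^7)$. The discriminants of $F$ and $\Q(\theta)$ are coprime, so $1, \theta, \ldots, \theta^6$ is a basis of $\OO_K$ over $\OO_{F'}$. The coordinates in this basis satisfy (\ref{form}) for the extension $K/F'$. The \emph{support} of $x \in K$ is the set of $a \in \Z/7$ such that $x_a \neq 0$. Multiplication by $\theta^d$ translates the support by $d$.

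\begin{lemma} \label{support}
The support $S$ of a unitary element of $K$ does not have size two or three. If it has size four, then $S \cap (S + 1)$ has size two.
\end{lemma}

\begin{proof}
Let $\alpha$ be the element, and let $n_d = |S \cap (S + d)|$, for $d = 1, 2, 3$. Then $n_1 + n_2 + n_3$ is the number of unordered pairs in $S$. Since $\langle \alpha, \alpha \theta^d \rangle = \langle 1, \theta^d \rangle = 0$, no $n_d$ is equal to one. This rules out $|S| = 2$. If $|S| = 3$, then some $n_d$ is three, so $S = S + d$, which is impossible. If $|S| = 4$, then each $n_d$ is positive and their sum is six, so each is two.
\end{proof}

\begin{proposition} \label{wild}
If $\alpha \in K$ is unitary and is not a power of $\theta$ times an element of $F'$, then $h(\alpha) \geq (\log 10)/14 = 0.1644\ldots$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{additive} and \ref{minors}, it is enough to find $d \in \{1,2,3\}$ such that the $2 \times 7$ matrix with rows $\alpha$ and $\alpha \theta^d$ has at least ten nonzero maximal minors. By Lemma~\ref{support}, the support $S$ of $\alpha$ has at least four elements.

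If $|S| = 4$, take $d = 1$. There are two columns in which only the first entry is nonzero, two in which only the second is nonzero, and two in which both are nonzero. Columns of different kinds are independent, which gives twelve nonzero minors.

If $|S| \geq 5$, we can choose $d$ with $S \cup (S + d) = \Z/7$, so that no column is zero. Suppose that six columns are proportional. Then some nonzero combination $\alpha (c_0 + c_1 \theta^d)$ of the rows has support of size one. So the unitary element $\alpha^{-1}$ has support of size at most two, and hence of size one, contrary to the hypothesis. Thus the largest set of proportional columns has size $j \leq 5$. There are $21$ nonzero minors if $j = 1$, and at least $j(7-j) \geq 10$ otherwise.
\end{proof}

\section{Heights in tamely ramified extensions}

Let $F$ be a CM field that contains $\omega$ and is unramified at seven. Let $K = F(\zeta)$, so $[K:F] = 6$ and $\OO_K = \OO_F[\zeta]$. For $\beta, \gamma \in K^*$, write $\beta \sim \gamma$ if $\beta / \gamma$ is a power of $\zeta$ times an element of $F$. Throughout this section, $\alpha \in K$ is unitary and
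\begin{equation} \label{standing}
\alpha \not\sim 1, \qquad \alpha \not\sim \alpha_0, \qquad \alpha \not\sim \alpha_0^{-1}.
\end{equation}

Let $w$ be any primitive seventh root of unity. We index the coefficients of a polynomial $f \in F[t]$ of degree at most six by $\Z/7$. Two such polynomials have the same value at $w$ exactly when their coefficient vectors differ by a constant vector. Set
\[
r_d(f) = \sum_{a \in \Z/7} f_{a+d} \bar f_a, \quad \mbox{so that} \quad |f(w)|^2 = \sum_{d \in \Z/7} r_d(f) w^d.
\]
If $|f(w)| = |g(w)|$, it follows that there is a real number $\kappa$ such that
\begin{equation} \label{kappa}
r_d(g) - r_d(f) = \kappa \quad \mbox{for all } d.
\end{equation}
Summing over $d$ gives $7 \kappa = |g(1)|^2 - |f(1)|^2$. If $\kappa = 0$ and both polynomials have degree at most three, then
\begin{equation} \label{laurent}
f(t) \bar f(1/t) = g(t) \bar g(1/t)
\end{equation}
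as Laurent polynomials, because the exponents $-3, \ldots, 3$ are distinct modulo seven.

\begin{lemma} \label{two terms}
Suppose that $\alpha \sim f(w)/g(w)$, where $f$ has at most two terms and $g$ has degree at most two. Then either
\begin{enumerate}
\item $\alpha \sim (z - u)/(1 - \bar u z)$, where $z$ is $w$ or $w^2$, and $u \in F^*$ satisfies $|u| \neq 1$, or
\item $\alpha \sim (1 + \varphi w^3)/(1 + b w + \kappa w^2)$, where $\varphi, b, \kappa \in F^*$, the numbers $\varphi$ and $\kappa$ are real, and
\begin{equation} \label{parameters}
b + \kappa \bar b = \kappa, \qquad -\varphi - \frac 1 \varphi = \kappa + \frac 1 \kappa - 1 + \frac{|b|^2}{\kappa}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|f(w)| = |g(w)|$ and $f = f_0 + f_1 t^d$, with $f_0 \neq 0$ and $1 \leq d \leq 3$. If $f_1 = 0$, we take $d = 1$. Note that $r_3(g) = 0$.

If $d \leq 2$, then $r_3(f) = 0$, so $\kappa = 0$ in (\ref{kappa}) and (\ref{laurent}) holds. Hence the map $t \mapsto 1/\bar t$ exchanges the zeros and poles of the rational function $f/g$ in $\C^*$, with their multiplicities. In particular, none of them is on the unit circle. The monic numerator of $f/g$ in lowest terms divides $f$, and it is not constant, since $\alpha \not\sim 1$. So it is $t - u$ or $t^2 - u$, and (1) holds.

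If $d = 3$, then (\ref{kappa}) gives $\kappa = -f_1 \bar f_0 \neq 0$ and $g_2 \bar g_0 = \kappa$. Rescale $f$ and $g$ together so that $g_0 = 1$. Then $g = 1 + bt + \kappa t^2$, and $\varphi = f_1/f_0 = -\kappa / |f_0|^2$ is real. The equation for $r_1$ is $b + \kappa \bar b = \kappa$, which shows that $b \neq 0$. The equation for $r_0$ is
\[
1 + |b|^2 + \kappa^2 - \kappa = |f_0|^2 (1 + \varphi^2) = -\kappa (\varphi + 1/\varphi).
\]
So (2) holds.
\end{proof}

\begin{lemma} \label{good root}
There is a primitive seventh root of unity $w$ for which $\alpha$ has no expression as in the hypothesis of Lemma~\ref{two terms}.
\end{lemma}

\begin{proof}
Assume that there is such an expression for every $w$. We will compare two expressions by clearing denominators. Since the coefficient vectors of the two sides differ by a constant vector, one side must be constant on any set of positions where the other vanishes.

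Suppose first that $\alpha \sim (w - u)/(1 - \bar u w)$, for some $w$ and some $u \in F^*$ with $|u| \neq 1$. Apply Lemma~\ref{two terms} to $w^2$. In case (2) of that lemma, we get
\[
(w - u)(1 + b w^2 + \kappa w^4) \sim (w + \varphi)(1 - \bar u w).
\]
The right side has four cyclically consecutive zero coefficients. So the vector $(-u, 1, -ub, b, -u\kappa, \kappa, 0)$ has four cyclically consecutive equal entries. This forces $u = -1$, a contradiction. In case (1), $\alpha$ has an expression of the same fractional linear shape in $w^2$ or $w^4$. Since $(w^4)^2 = w$, we may assume after renaming that the two expressions are in $w$ and $w^2$. Then
\[
(w - u)(1 - \bar v w^2) \sim (w^2 - v)(1 - \bar u w),
\]
where $u, v \in F^*$ do not have absolute value one. Each side has four consecutive nonzero coefficients and three zeros. On the left these are $(-u, 1, u \bar v, -\bar v, 0, 0, 0)$. As $u \neq -1$, the only three consecutive equal entries are the zeros. Hence $(t - u)(1 - \bar v t^2)$ is a scalar multiple of $(t^2 - v)(1 - \bar u t)$. This is impossible, because $t^2 - v$ is coprime to $1 - \bar v t^2$.

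Therefore case (2) of Lemma~\ref{two terms} holds for every $w$. Let $\varphi_i$, $b_i$, $\kappa_i$ be parameters for $w = \zeta^{2^i}$, where $i \in \Z/3$. Fix $i$, omit it from the notation, and mark the parameters for $i + 1$ with primes. Then
\[
(1 + \varphi w^3)(1 + b' w^2 + \kappa' w^4) \sim (w + \varphi')(1 + b w + \kappa w^2).
\]
The right side has three consecutive zero coefficients, so the vector
\[
(1 + \varphi \kappa',\ 0,\ b',\ \varphi,\ \kappa',\ \varphi b',\ 0)
\]
has three cyclically consecutive equal entries. The equation $b' + \kappa' \bar b' = \kappa'$ excludes both $b' = \kappa'$ and $b' = 1$. So the equal entries are those in positions $6$, $0$, and $1$. Thus $\varphi \kappa' = -1$, and
\[
b' + \varphi t + \kappa' t^2 + \varphi b' t^3 = c\, (t + \varphi')(1 + bt + \kappa t^2)
\]
for some $c \in F^*$. If $b$ is real, then the coefficient of $t$ shows that $c$ is real, and hence so is $b'$. So either all of the $b_i$ are real or none is. Furthermore, substituting $\varphi_i = -1/\kappa_{i+1}$ in (\ref{parameters}) gives
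\begin{equation} \label{cycle}
\kappa_{i+1} + \frac{1}{\kappa_{i+1}} = \kappa_i + \frac{1}{\kappa_i} - 1 + \frac{|b_i|^2}{\kappa_i}.
\end{equation}

If the $b_i$ are real, then $b_i (1 + \kappa_i) = \kappa_i$, so $|b_i|^2 / \kappa_i = \kappa_i / (1 + \kappa_i)^2 \leq 1/4$. Summing (\ref{cycle}) over $i$ gives a contradiction. If none is real, then the imaginary part of $b_i + \kappa_i \bar b_i = \kappa_i$ gives $\kappa_i = 1$ for all $i$. Then $\varphi_i = -1$ and $b_i + \bar b_i = 1$, and $|b_i| = 1$ by (\ref{cycle}). So $b_i = -\omega^{\pm 1}$, and
\[
\alpha \sim \frac{1 - w^3}{w + w^{-1} - \omega^{\pm 1}}.
\]
The right side is a conjugate of $\alpha_0$. By Example~\ref{extremal}, this contradicts (\ref{standing}).
\end{proof}

\begin{lemma} \label{short vectors}
Suppose that $\alpha \sim f(w)/g(w)$, where $f(1) = g(1) = 0$ and $g$ has degree at most three. Then the nonzero coefficients of $f$, taken in any order, are not proportional to $(1, -1)$ or to $(1, \omega, \omega^2)$.
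\end{lemma}

\begin{proof}
Suppose that they are. We may shift the coefficients of $f$ cyclically and rescale, so that $|f(w)| = |g(w)|$ and $f$ is one of
\[
1 - t^d, \qquad 1 + \rho t^d + \rho^2 t^{2d}, \qquad Y = 1 + \rho t + \rho^2 t^3, \qquad Y^* = t^3 \bar Y(1/t),
\]
with $1 \leq d \leq 3$ and $\rho = \omega^{\pm 1}$. Here we use that every triple in $\Z/7$ is a translate of $\{0, d, 2d\}$, $\{0,1,3\}$, or $\{0,2,3\}$. Since $f(1) = g(1) = 0$, we have $\kappa = 0$, and we write $r_j$ for $r_j(f) = r_j(g)$.

The Laurent polynomial $g(t) \bar g(1/t) = \sum_{|j| \leq 3} r_j t^j$ has a double zero at one, so $r_1 + 2 r_2 + 3 r_3$ is real. For $f = 1 + \rho t^d + \rho^2 t^{2d}$, the triple $(r_1, r_2, r_3)$ is $(0, 2\rho, \rho)$ when $d = 2$ and $(\rho, 0, 2 \rho)$ when $d = 3$. In both cases $r_1 + 2r_2 + 3r_3 = 7 \rho$, so these cases do not occur. In the remaining cases $f$ has degree at most three, and (\ref{laurent}) holds.

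If $f$ is $1 - t^d$ or $1 + \rho t + \rho^2 t^2$, then its zeros lie on the unit circle. By (\ref{laurent}), $g$ is a monomial times $f$, and so $\alpha \sim 1$, contradicting (\ref{standing}).

Finally, suppose that $f$ is $Y$ or $Y^*$. We have $Y = \rho^2 (t - 1)(t^2 + t - \rho)$. The quadratic factor is irreducible over $F$. Indeed, if its discriminant $1 + 4 \rho$ were the square of some $z \in F$, then $z \bar z$ would be a totally positive square root of $13$. So (\ref{laurent}) shows that $g$ is a scalar multiple of $Y$ or $Y^*$. Hence $\alpha \sim 1$ or $\alpha \sim (y / \bar y)^{\pm 1}$, where $y = Y(w)$. With $\eta = w + w^2 + w^4 = (-1 \pm \sqrt{-7})/2$, we compute
\[
y \bar y = 3 + \rho \eta + \bar \rho \bar \eta = \frac{7 \pm \sqrt{21}}{2}.
\]
So the integer $y$ has norm $7^3$ from $\Q(\zeta, \omega)$ to $\Q$. It is divisible by $(1 - w) = \fP \overline \fP$, and therefore $y / \bar y$ generates $(\fP / \overline \fP)^{\pm 1}$. By Example~\ref{extremal}, this again contradicts (\ref{standing}).
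\end{proof}

\begin{proposition} \label{tame}
If $\alpha \in K$ is unitary and satisfies \eqref{standing}, then $h(\alpha) \geq \frac{1}{12} \log \frac{57}{8}$.
\end{proposition}

\begin{proof}
Choose $w$ as in Lemma~\ref{good root}. Each $x \in K$ can be written uniquely as $\sum_{a \in \Z/7} x_a w^a$, with $x_a \in F$ and $\sum x_a = 0$. Explicitly, $x_a = \frac 17 \Tr_{K/F}(x w^{-a})$. These coordinates satisfy (\ref{form}), and they are integral on $\Lambda = (1 - w) \OO_K$. Let $V$ be the subspace where $x_0 = x_1 = x_2 = 0$. Its orthogonal complement is spanned by $1$, $w$, and $w^2$. Its basis $w^3 - w^4$, $w^4 - w^5$, $w^5 - w^6$ lies in $\Lambda$ and has Gram determinant four.

Let $\ell_0, \ldots, \ell_6$ be the restrictions of the coordinates to the three-dimensional space $\alpha V$. The vector $D$ in Lemma~\ref{minors} consists of the $35$ determinants $\det(\ell_i, \ell_j, \ell_k)$, and that lemma gives $H(D) \leq 4 e^{12 h(\alpha)}$. It remains to show that $H(D) \geq 57/2$.

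We claim that any two of the $\ell_a$ are independent. Since $x_a = \langle x, w^a \rangle$, a dependence between $\ell_i$ and $\ell_j$ would give a nonzero element $f_i w^i + f_j w^j$ orthogonal to $\alpha V$. Its quotient by $\alpha$ would be orthogonal to $V$, and hence equal to $g(w)$ for some $g$ of degree at most two. This contradicts the choice of $w$.

So the $\ell_a$ define seven distinct points in a projective plane, and the zero entries of $D$ correspond to the collinear triples. No five of the points are collinear. Otherwise some nonzero $y \in \alpha V$ would have at most two nonzero coordinates. These would be proportional to $(1, -1)$, contradicting Lemma~\ref{short vectors}, since every element of $V$ has the form $w^3 g(w)$ with $g(1) = 0$ and $g$ of degree at most three.

Suppose that no four of the points are collinear. Then each of the $21$ pairs lies in at most one collinear triple, so there are at most seven such triples. Seven would form the Fano configuration, which does not exist in characteristic zero. Hence $H(D) \geq 29$, by Lemma~\ref{additive}.

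Now suppose that some line contains four of the points, and let $T$ index the other three. A collinear triple that is not on this line contains at least two of those three points. There are at most three such triples if the three points are not collinear, and at most four if they are. So $D$ has at least $35 - 8 = 27$ nonzero entries.

Let $y \in \alpha V$ be a nonzero vector on which the four collinear forms vanish. By Lemma~\ref{short vectors}, the triple $(y_a)_{a \in T}$ satisfies the hypotheses of Lemma~\ref{triple}. For each of the six pairs $\{i, j\}$ disjoint from $T$, the three determinants $\det(\ell_i, \ell_j, \ell_a)$, with $a \in T$, form a nonzero multiple of this triple. Up to signs, these are six disjoint triples of entries of $D$, and at least nine further entries are nonzero. By Lemmas~\ref{additive} and \ref{triple},
\[
H(D) \geq 6 \cdot \frac{13}{4} + 9 = \frac{57}{2}. \qedhere
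\]
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{relative}]
If $\alpha$ is not unitary, then (3) holds, by Lemma~\ref{nonunitary}. Assume that $\alpha$ is unitary. Multiplying by an element of $\mu_{7^\infty}$, we may assume that $\alpha \in F(\theta)$, where $\theta$ has order $7^r$ and $r$ is as small as possible. If $r = 0$, then (1) holds. If $r \geq 2$, then Proposition~\ref{wild} applies, by the minimality of $r$, and (3) holds.

Suppose that $r = 1$, so that $\alpha \not\sim 1$. By Proposition~\ref{tame}, either (3) holds or $\alpha = \zeta^j c\, \alpha_0^{\pm 1}$ for some $j$ and some $c \in F$. In the latter case $c$ is unitary, and $6 h(\alpha) = h(c^6 \delta_0^{\pm 1})$, by Example~\ref{extremal}. Since $F$ is unramified at seven, the order of $\delta_0$ at each prime of $F$ is $0$, $1$, or $-1$. For integers $n$ and $e$ with $|e| \leq 1$, we have $|6n + e| \geq |e| + 4|n|$. Therefore (\ref{unitary height}) gives
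\[
6 h(\alpha) \geq h(\delta_0) + 4 h(c) = \tfrac 12 \log 7 + 4 h(c),
\]
and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The field $L$ is Galois over $\Q$. So $\alpha$ lies in $F(\mu_{7^\infty})$, for some field $F$ as in Proposition~\ref{unramified} that contains $\omega$. Apply Theorem~\ref{relative}. In case (1) we have $h(\alpha) > 0.1622$, by Proposition~\ref{unramified}, and in case (3) the same bound is immediate.

In case (2), if $c$ is not a root of unity, then $h(c) > 0.1622$, by Proposition~\ref{unramified}, and hence $h(\alpha) > 0.27$. Otherwise $\alpha$ is a root of unity times $\alpha_0^{\pm 1}$, and its height is $(\log 7)/12$, by Example~\ref{extremal}.
\end{proof}

\begin{thebibliography}{IMPW10}

\bibitem[AD00]{AD}
F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

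\bibitem[ADZ14]{ADZ}
F.~Amoroso, S.~David, and U.~Zannier, \emph{On fields with Property (B)}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem[AN07]{AN}
F.~Amoroso and F.~Nuccio, \emph{Algebraic numbers of small Weil's height in CM-fields: on a theorem of Schinzel}, J. Number Theory \textbf{122} (2007), 247--260.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, New Mathematical Monographs, vol.~4, Cambridge University Press, 2006.

\bibitem[HS93]{HS}
G.~H\"ohn and N.-P.~Skoruppa, \emph{Un r\'esultat de Schinzel}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), 185.

\bibitem[IMPW10]{IMPW}
M.~I.~M.~Ishak, M.~Mossinghoff, C.~Pinner, and B.~Wiles, \emph{Lower bounds for heights in cyclotomic extensions}, J. Number Theory \textbf{130} (2010), 1408--1424.

\bibitem[Oka26]{Okazaki}
M.~Okazaki, \emph{The Northcott number of $\Qab \smallsetminus \mu$}, preprint, arXiv:2612.16317, 2026.

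\bibitem[Sch67]{Schmidt}
W.~M.~Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}, Ann. of Math. (2) \textbf{85} (1967), 430--472.

\bibitem[Sch73]{Schinzel}
A.~Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. \textbf{24} (1973), 385--399.

\bibitem[Zag93]{Zagier}
D.~Zagier, \emph{Algebraic numbers close to both $0$ and $1$}, Math. Comp. \textbf{61} (1993), 485--491.

\end{thebibliography}

\end{document}
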